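\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\lam}{\lambda}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Kc}{K_{\mathrm{cap}}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Dilatation of Loewner curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A driving function whose H\"older-$1/2$ norm $\sigma$ is less than $4$ generates a quasiconformal image of a segment. We show that the largest dilatation this can require is comparable to $(4-\sigma)^{-3/4}$ (resp.~$(4-\sigma)^{-1}$ if the map must respect the capacity parametrization). This is a sharp quantitative form of the theorem of \cite{MR} and \cite{Li}. The method also gives the optimal order, $M^2$, for the dilatation of a Jordan curve of $M$-bounded turning.
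\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The chordal Loewner equation turns a real function of time into a growing set in the upper halfplane $\HH$. Given a continuous driving function $\lam:[0,T]\to\RR$ with $\lam(0)=0$, one solves
$$\partial_t g_t(z)=\frac{2}{g_t(z)-\lam(t)},\qquad g_0(z)=z.$$
In good cases $g_t$ maps $\HH\setminus\g[0,t]$ conformally onto $\HH$ for a simple curve $\g$, which is then parametrized by halfplane capacity. For instance, $\lam\equiv0$ gives $\g(t)=2i\sqrt t$. (We refer to \cite{La} for background.) The scale-invariant measure of the size of $\lam$ is
$$\|\lam\|_{1/2}=\sup_{s\neq t}\frac{|\lam(t)-\lam(s)|}{|t-s|^{1/2}}.$$
Marshall and Rohde \cite{MR} proved that when this norm is small, $\lam$ generates a quasislit. This means that $\g[0,T]$ is the image of $[0,i]$ under a quasiconformal self-map of $\HH$ fixing $\infty$. Lind \cite{Li} showed that $\|\lam\|_{1/2}<4$ suffices and that $4$ is the best constant.

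These theorems leave open how the dilatation of the map depends on the norm of $\lam$. Let $K(\g)$ be the least dilatation of such a map, and let $K(\sigma)$ be the supremum of $K(\g)$ over all $T$ and all $\lam$ with $\|\lam\|_{1/2}\le\sigma$. Our main result determines $K(\sigma)$ up to a bounded factor.

\begin{theorem}\label{t:main}
There are universal constants $c,C>0$ so that for $0\le\sigma<4$,
$$\frac{c}{(4-\sigma)^{3/4}}\le K(\sigma)\le\frac{C}{(4-\sigma)^{3/4}}.$$
\end{theorem}

The upper bound comes from a general extension result, Theorem \ref{t:extension}. For small $\sigma$, Tran \cite{T} placed $\g$ in a holomorphic motion of a segment, which bounds its dilatation. The quantitative geometry of $\g$, including the relation between $\sigma$ and the dilatation, was then studied by Schoug, Shekhar and Viklund \cite{SSV}. Their estimates for $\sigma$ near $4$ concern the cone containing $\g$ and its H\"older exponent, and are exponential in $1/(4-\sigma)$. We know of no earlier explicit upper bound for $K(\sigma)$ in that range.

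The exponent $3/4$ is not the one suggested by the usual extremal example. The function $\sigma\sqrt{1-t}$ generates a curve that ends in a logarithmic spiral \cite{LMR}, and this spiral can be straightened with dilatation of order $(4-\sigma)^{-1/2}$. The curve in Section \ref{s:examples} does worse. It enters such a spiral and then comes back out, nearly touching one wall at every scale.

The exponent changes if we keep track of time. Define $\Kc(\g)$ and $\Kc(\sigma)$ as above, but allow only maps $F$ with $F(2i\sqrt t)=\g(t)$ for $0\le t\le T$.

\begin{theorem}\label{t:cap}
There are universal constants $c,C>0$ so that for $0\le\sigma<4$,
$$\frac{c}{4-\sigma}\le \Kc(\sigma)\le\frac{C}{4-\sigma}.$$
\end{theorem}

A $K$-quasiconformal map is locally H\"older with exponent $1/K$, and by \cite{As} it sends a segment to a set of dimension at most $2K/(K+1)$. Hence we obtain:

\begin{corollary}
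If $\|\lam\|_{1/2}\le\sigma<4$, then $\g[0,T]$ has Hausdorff dimension at most $2-c(4-\sigma)^{3/4}$, and $\g$ is locally H\"older on $(0,T]$ with exponent $c(4-\sigma)$.
\end{corollary}

Rohde and Viklund have conjectured that the optimal H\"older exponent is $1-\sigma^2/16$ (see \cite{SSV}). The corollary has this order of magnitude, but it does not give the conjectured constant.

The same question arises for the theorem of Ahlfors \cite{A63} that curves of bounded turning are quasicircles. A Jordan curve $\G\subset\mathbb C$ has $M$-bounded turning if any two points $z,w\in\G$ are joined by an arc of $\G$ of diameter at most $M|z-w|$.

\begin{theorem}\label{t:ahlfors}
A Jordan curve of $M$-bounded turning is the image of a circle under a $CM^2$-quasiconformal map of the sphere. For all large $M$, there is such a curve which requires dilatation at least $cM^2$.
\end{theorem}

Vuorinen \cite{V} points out that the best bound in terms of $M$ is not known. The explicit bound drawn from Ahlfors' proof in \cite{GPU} is exponential in a power of $M$.

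Let us indicate the main tool behind Theorems \ref{t:main} and \ref{t:cap}. For $s\le t$, let $\lam(t)+x(s,t)$ be the image under $g_t$ of the right side of the point $\g(s)$. Then
\begin{equation}\label{e:ODE}
\partial_t\,[x(s,t)+\lam(t)]=\frac{2}{x(s,t)}\quad\text{for }t>s,\qquad x(s,s)=0.
\end{equation}
By following the solutions of this singular ODE backwards from a fixed time, we compare harmonic measure on each side of $\g$ with the time parameter. The two are related by a quasisymmetric map whose distortion is, roughly speaking, $e^{CN}$ in both directions, where $N$ is of order $(4-\sigma)^{-1/2}$. The Beurling--Ahlfors extension would now give an exponential bound. Instead, we express the least dilatation through the crossings of two families of crosscuts, one on each side of $\g$, and we count the crossings with dyadic intervals of time. This gives $N^3$ for the welding of $\g$, and so $N^{3/2}$ for the curve.

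Section \ref{s:prelim} sets up the function $x(s,t)$ and proves the crossing lemma. The estimates for $x(s,t)$ occupy Section \ref{s:properties}, and in Section \ref{s:dilatation} we derive from them the upper bounds of Theorems \ref{t:main} and \ref{t:cap}. Section \ref{s:turning} contains the upper bound of Theorem \ref{t:ahlfors}. The lower bounds come from the two examples in Section \ref{s:examples}.

\medskip
\noindent{\bf Remark.} Proving the quasislit property through the welding is the approach of \cite{MR} and \cite{Li}. Lemma \ref{l:size} is a quantitative version of an argument in \cite{Li}, written with the time change of \cite{LMR}. Comparing two solutions of the singular equation through the linear equation for their difference is a technique used in \cite{W} and \cite{LT}, where the solution is the tip of a time-shifted curve. Lemma \ref{l:crossing} is a reformulation of the Hamilton--Krushkal condition, in the spirit of Kerckhoff's formula \cite{Ke}. Square-summability of the transverse measures of an integrable quadratic differential has been studied by \v{S}ari\'c \cite{Sa}. Folded channels like those in our second example are used in \cite{HHPS} for a related problem.

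%-----------------------------------------------------------------
\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

The letters $C$ and $c$ denote positive universal constants, which may change from line to line. Given $0\le\sigma<4$, we set
$$N=\frac{2}{\sqrt{4-\sigma}}\ge1,\qquad\text{so that}\qquad \frac\sigma2=2-\frac{2}{N^2}.$$

Dyadic intervals and squares are half-open. The length of an interval $I$ is $|I|$, and $kI$ is the concentric interval of length $k|I|$. We dilate squares in the same way. We write $\|\cdot\|$ for the $L^2$ norm of a function in the plane and for the $\ell^2$ norm of a sequence. If $\rho$ is a function on a domain, then $\rho^*$ is the Hardy--Littlewood maximal function of its extension by zero. Recall that $\|\rho^*\|\le C\|\rho\|$.

An increasing homeomorphism of $\RR$ is $M$-quasisymmetric if it maps any two adjacent intervals of equal length to intervals whose lengths have ratio at most $M$. Quasisymmetric maps form a group, and they extend quasiconformally to $\HH$. For these and other basic facts about quasiconformal maps and moduli of curve families, see \cite{A66}.

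Let $L\ge1$. We call an increasing homeomorphism $h$ of $\RR$ {\it $L$-admissible} if the following hold for all $s\in\RR$ and $\delta>0$:
\begin{itemize}
\item[(a)] $h(s+\delta)-h(s)\le e^L\,[h(s)-h(s-\delta)]$.
\smallskip
\item[(b)] $h(s)-h(s-\delta)\le e^L\,[h(s+2^{\sqrt L}\delta)-h(s)]$.
\smallskip
\item[(c)] $h^{-1}$ is $e^L$-quasisymmetric.
\end{itemize}
The identity is $1$-admissible.

\subsection{Loewner equation}\label{s:loewner}

Assume that $\|\lam\|_{1/2}\le\sigma<4$. Extend $\lam$ to be constant on $(-\infty,0]$ and on $[T,\infty)$, which does not change its norm. By \cite{Li}, $\g(0,\infty)$ is a simple curve in $\HH$ from $0$ to $\infty$, and the same is true for every time shift of $\lam$. Let $\Omega_-$ and $\Omega_+$ be the left and right components of $\HH\setminus\g$.

We defined $x(s,t)$ for $0\le s\le t$ in the introduction. For $s<0\le t$ we put $x(s,t)=g_t(2\sqrt{-s})-\lam(t)$, and for $s\le t\le0$ we put $x(s,t)=2\sqrt{t-s}$. The usual boundary theory of slit maps (see \cite[Chapter 4]{La}) gives two facts. For each $t$, the function $x(\cdot,t)$ is a decreasing homeomorphism of $(-\infty,t]$ onto $[0,\infty)$. For each $s$, the function $x(s,\cdot)$ is continuous on $[s,\infty)$ and satisfies \eqref{e:ODE}.

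Whenever times $s_1<s_2<\cdots$ have been chosen, we abbreviate $x_j(t)=x(s_j,t)$ and $D=x_1-x_2$. By \eqref{e:ODE},
\begin{equation}\label{e:difference}
D'=-\frac{2D}{x_1x_2}\quad\text{for }t>s_2.
\end{equation}
In particular, $D$ is decreasing.

Since $\partial_t\,x(s,t)^2=4$ for $t>\max(s,T)$, the formula
\begin{equation}\label{e:h}
h_+(s)=4t-x(s,t)^2,\qquad t\ge\max(s,T),
\end{equation}
defines an increasing homeomorphism of $\RR$ that does not depend on $t$. Replacing $\lam$ by $-\lam$ reflects $\g$ in the imaginary axis. We write $y(s,t)$ and $h_-$ for the functions obtained in this way, which describe the left side of $\g$. The map
$$\Phi=4T-(g_T-\lam(T))^2$$
sends $\Omega_-$ conformally onto the upper halfplane and $\Omega_+$ onto the lower halfplane. Its limit at $\g(s)$ from $\Omega_\pm$ is $h_\pm(s)$.

\subsection{Extension lemmas}

In this subsection quasiconformal maps may preserve or reverse orientation, and domains are Jordan domains in the sphere. The first lemma is well known.

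\begin{lemma}\label{l:split}
If $f:\Omega_1\to\Omega_2$ is $K$-quasiconformal, then there are $\sqrt K$-quasiconformal maps $f_j$ of $\Omega_j$ onto $\HH$ with $f_1=f_2\circ f$.
\end{lemma}

\begin{proof}
We may assume that $f$ preserves orientation. Choose $f_1$ so that its Beltrami coefficient at each point is the hyperbolic midpoint of $0$ and the Beltrami coefficient of $f$. Then set $f_2=f_1\circ f^{-1}$.
\end{proof}

By a {\it foliation} $(\mathcal A,\mu,\rho)$ of $\Omega$ we mean a family $\mathcal A$ of disjoint, locally rectifiable crosscuts of $\Omega$, a $\sigma$-finite measure $\mu$ on $\mathcal A$, and a nonnegative function $\rho\in L^2(\Omega)$ such that
\begin{equation}\label{e:coarea}
\int_{\mathcal F}\int_\alpha\chi\,|dz|\,d\mu(\alpha)=\int_{\bigcup\mathcal F}\chi\rho\,dA
\end{equation}
for all measurable $\mathcal F\subset\mathcal A$ and all Borel functions $\chi\ge0$. Conformal maps carry foliations to foliations and preserve $\|\rho\|$. When $\Omega=\HH$, almost no crosscut ends at $\infty$, as one sees by taking $\chi=1/(|z|\log|z|)$ on $|z|\ge2$.

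Let $\varphi:\partial\Omega_1\to\partial\Omega_2$ be a homeomorphism that has a quasiconformal extension, and let $K(\varphi)$ be the least dilatation of an extension. Identify the two boundaries by $\varphi$. A crosscut of $\Omega_1$ and a crosscut of $\Omega_2$ are {\it linked} if each closed boundary arc joining the endpoints of one of them contains an endpoint of the other.

\begin{lemma}\label{l:crossing}
There are foliations $(\mathcal A_j,\mu_j,\rho_j)$ of $\Omega_j$, $j=1,2$, such that the linked pairs have $\mu_1\times\mu_2$ measure at least $1$, and
$$\|\rho_1\|^2=1,\qquad \|\rho_2\|^2\le\frac{2}{K(\varphi)}.$$
\end{lemma}

We will use two classical results about a holomorphic function $q$ in the unit disk with $\int|q|\,dA=1$. Away from the zeros of $q$, write $\xi+i\eta=\int\sqrt q\,dz$ for the natural parameter, so that $|q|\,dA=d\xi\,d\eta$.
\begin{itemize}
\item (Hamilton, Krushkal; see \cite[Chapter 4]{GL}.) Suppose a quasiconformal self-map of the disk has the least dilatation for its boundary values. Then its Beltrami coefficient $\kappa$ satisfies $\sup_q\operatorname{Re}\int\kappa q\,dA=\|\kappa\|_\infty$.
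\smallskip
\item (See \cite[\S14 and \S19]{St}.) Up to a null set, the disk is a countable disjoint union of strips of regular horizontal trajectories of $q$, and each of these trajectories is a crosscut with two distinct endpoints. The same holds for vertical trajectories. A horizontal and a vertical trajectory meet at most once.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{l:crossing}]
We may assume that both domains are the unit disk and that $\varphi$ preserves orientation. Let $f$ be an extension with dilatation $K(\varphi)=(1+k)/(1-k)$ and Beltrami coefficient $\kappa$. Choose $q$ so that
\begin{equation}\label{e:hamilton}
\frac{1-2\operatorname{Re}\int\kappa q\,dA+k^2}{1-k^2}\le\frac{2}{K(\varphi)}.
\end{equation}
This is possible because the infimum of the left side is $1/K(\varphi)$.

Let $\mathcal A_1$ consist of the horizontal trajectories, with $\mu_1=|d\eta|$ and $\rho_1=|q|^{1/2}$. Let $\mathcal A_2$ consist of the images under $f$ of the vertical trajectories, with $\mu_2=|d\xi|$. Here we discard the null family on which $f$ is not locally absolutely continuous. If $J$ is the Jacobian of $f$ with respect to $(\xi,\eta)$, then a change of variables gives \eqref{e:coarea} with $\rho_2\circ f=|\partial_\eta f|/J$. In the natural parameter the Beltrami coefficient of $f$ is $\kappa q/|q|$. Therefore
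$$\|\rho_2\|^2=\int\frac{|\partial_\eta f|^2}{J}\,d\xi\,d\eta=\int\frac{\big|1-\kappa q/|q|\big|^2}{1-|\kappa|^2}\,|q|\,dA,$$
which is at most the left side of \eqref{e:hamilton}.

Almost every point lies on one horizontal and one vertical trajectory, and it is determined by this pair. Hence the pairs that meet have product measure $\int d\xi\,d\eta=1$. Two such trajectories cross transversally and exactly once, so the corresponding members of $\mathcal A_1$ and $\mathcal A_2$ are linked.
\end{proof}

%-----------------------------------------------------------------
\section{Properties of $x(s,t)$}\label{s:properties}

Here we prove the estimates on $x(s,t)$ that make $h_+$ and $h_-$ admissible. The outcome is recorded in Proposition \ref{p:summary}. Throughout, $\|\lam\|_{1/2}\le\sigma<4$.

Fix $s<t$. To view \eqref{e:ODE} backwards from time $t$, set
$$\tau_0=\log\frac{x(s,t)}{2},\qquad\tau_1=\frac12\log(t-s).$$
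For $\tau<\tau_1$, put $r=t-e^{2\tau}$ and
$$u(\tau)=\frac{\lam(t)-\lam(r)-x(s,r)}{2e^\tau},\qquad v(\tau)=\frac{x(s,r)}{2e^\tau}>0.$$
Equation \eqref{e:ODE} and the bound on $\|\lam\|_{1/2}$ become
\begin{equation}\label{e:uv}
u'=\frac1v-u,\qquad u+v\le2-\frac{2}{N^2}.
\end{equation}
In particular, $u<2$.

\begin{lemma}\label{l:size}
For $\tau_0<\tau<\tau_1$,
\begin{equation}\label{e:riccati}
u'\ge\frac{(1-u)^2+N^{-2}}{5}\qquad\text{and}\qquad 1-u\le\min\Big(2,\frac{5}{\tau-\tau_0}\Big).
\end{equation}
Moreover, $\tau_1-\tau_0\le16N$ and
\begin{equation}\label{e:size}
e^{-16N}\sqrt{t-s}\le x(s,t)\le6\sqrt{t-s}.
\end{equation}
\end{lemma}

\begin{proof}
Since $x(s,\cdot)+\lam$ is increasing, $u(\tau)\ge-x(s,t)/(2e^\tau)\ge-1$ for $\tau\ge\tau_0$. By \eqref{e:uv},
$$u'\ge\frac{1}{2-u}+\frac{2N^{-2}}{(2-u)^2}-u=\frac{(1-u)^2}{2-u}+\frac{2N^{-2}}{(2-u)^2}.$$
As $2-u\le3$, this gives the first inequality in \eqref{e:riccati}. It follows that $u$ increases and that $(1/(1-u))'\ge1/5$ while $u<1$, which gives the second. It also follows that
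$$\tau_1-\tau_0\le\int_\RR\frac{5\,du}{(1-u)^2+N^{-2}}=5\pi N\le16N,$$
and this implies the lower bound in \eqref{e:size}.

For the upper bound, let $m$ be the maximum of $\lam$ on $[s,t]$, and let $p(r)=x(s,r)+\lam(r)-m$. Then $p(s)\le0$, and $(p^2)'=4p/x\le4$ wherever $p>0$. Hence $p(t)\le2\sqrt{t-s}$, while $m-\lam(t)\le4\sqrt{t-s}$.
\end{proof}

The driving function can therefore come exponentially close to a solution. The next two lemmas show that it cannot do so often.

\begin{lemma}\label{l:twice}
There is a universal constant $C_0$ with the following property. Suppose $s<t'<t$, and $x(s,t')\le\e$ and $x(s,t)\le\e$. If $t-t'\ge C_0\e^2$, then $t-s\le C_0(t-t')$.
\end{lemma}

\begin{proof}
Take $\log C_0=10^6$. By scaling we may assume that $t-t'=1$, and also that $t-s>2$. Then $\tau_0\le-\frac12\log C_0$, so $u(0)\ge1-10^{-5}$ by \eqref{e:riccati}.

For $0\le\tau\le1/66$ we have $t'-1/32\le r\le t'$, and so
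$$x(s,r)\le x(s,t')+\lam(t')-\lam(r)\le\e+\frac{4}{\sqrt{32}}\le1.$$
On this interval $v\le1/2$, and \eqref{e:uv} gives $u'\ge1/v+v-2\ge1/2$. Consequently $u(1/66)\ge1+1/200$. From then on $u'\ge200^{-2}/5$ by \eqref{e:riccati}. Since $u<2$, we conclude that $\tau_1\le1+5\cdot200^2$. Thus $t-s=e^{2\tau_1}\le C_0$.
\end{proof}

\begin{lemma}\label{l:separation}
For all $s\in\RR$ and $\delta>0$,
$$x(s-\delta,s+\delta)-x(s,s+\delta)\ge e^{-CN}\sqrt\delta.$$
\end{lemma}

\begin{proof}
We may assume that $\delta=1$. Let $s_1=s-1$ and $s_2=s$, and set
$$E_\e=\{r\in[s,s+1]:x_1(r)\le\e\}.$$
By Lemma \ref{l:twice}, the distance between two points of $E_\e$ is either less than $C_0\e^2$ or at least $1/C_0$. Hence $E_\e$ has measure at most $C\e^2$. By \eqref{e:size}, $e^{-16N}\le x_1\le9$ on $[s,s+1]$. Summing over the dyadic values of $\e$ in this range, we obtain
$$\int_s^{s+1}\frac{dr}{x_1(r)^2}\le CN.$$

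Note that $D(s)=x_1(s)$. Let $t'$ be the last time in $[s,s+1]$ at which $D\ge x_1/2$. Then $D(t')\ge e^{-16N}/2$, and $x_2\ge x_1/2$ on $(t',s+1]$. So \eqref{e:difference} gives
$$D(s+1)\ge D(t')\exp\Big(-\int_{t'}^{s+1}\frac{4\,dr}{x_1(r)^2}\Big)\ge e^{-CN}.\qedhere$$
\end{proof}

The remaining two lemmas control the effect of the distant future on a short interval of time.

\begin{lemma}\label{l:polynomial}
For $s_1<s_2<t$,
$$\frac{D(t)}{x_1(t)}\le CN^{10}\sqrt{\frac{s_2-s_1}{t-s_2}}.$$
\end{lemma}

\begin{proof}
Define $u,v,\tau_0,\tau_1$ with $s=s_1$, and let $\tau_2=\frac12\log(t-s_2)<\tau_1$. We have $D(t)\le D(s_2)\le6\sqrt{s_2-s_1}$. If $\tau_2\le\tau_0$, then $x_1(t)\ge2\sqrt{t-s_2}$ and we are done.

Otherwise, for $\tau_0<\tau<\tau_2$, equations \eqref{e:difference} and \eqref{e:uv} give
$$\frac{d}{d\tau}\log\big(e^{-\tau}D(r)\big)=\frac{4e^{2\tau}}{x_1(r)x_2(r)}-1\ge\frac1{v^2}-1\ge2(1-v)\ge-2(1-u).$$
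By Lemma \ref{l:size}, the integral of $2(1-u)$ over $(\tau_0,\tau_2)$ is at most $C+10\log N$. Since $D$ is decreasing, it follows that
$$\frac{2D(t)}{x_1(t)}=e^{-\tau_0}D(t)\le CN^{10}e^{-\tau_2}D(s_2),$$
which proves the lemma.
\end{proof}

\begin{lemma}\label{l:ratio}
Let $s_1<s_2<s_3$, and let $R=(x_2-x_3)/(x_1-x_2)$ on $[s_3,\infty)$.

\noindent
(i) The function $R$ decreases to the limit
$$R(\infty)=\frac{h_+(s_3)-h_+(s_2)}{h_+(s_2)-h_+(s_1)}.$$

\noindent
(ii) If $x_1\ge6D$ on $[s_3,\infty)$, then
$$R(\infty)\ge2\exp\Big(-6\int_{s_3}^\infty\frac{|D'|}{x_1}\,dt\Big).$$
\end{lemma}

\begin{proof}
From \eqref{e:difference},
\begin{equation}\label{e:ratio}
(\log R)'=-\frac{2(x_1-x_3)}{x_1x_2x_3}<0.
\end{equation}
The value of the limit follows from \eqref{e:h}, because $x_j(t)/\sqrt t\to2$. This proves $(i)$.

For $(ii)$, note that $x_2(s_3)\ge5D(s_3)$. So we can choose $\tilde s\in(s_2,s_3)$ such that the ratio $\tilde R$ of the triple $s_1,s_2,\tilde s$ equals $2$ at time $s_3$. By $(i)$, for $t\ge s_3$ we have $x_1-x(\tilde s,\cdot)\le3D\le x_1/2$. Then \eqref{e:ratio} and \eqref{e:difference} give
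$$(\log\tilde R)'\ge-\frac{12D}{x_1^2x_2}=\frac{6D'}{x_1}.$$
Integrate, and use $R(\infty)\ge\tilde R(\infty)$.
\end{proof}

These estimates combine as follows.

\begin{proposition}\label{p:summary}
The homeomorphisms $h_+$ and $h_-$ are $CN$-admissible.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $h_+$.

(a) Take $(s_1,s_2,s_3)=(s-\delta,s,s+\delta)$. By Lemma \ref{l:ratio}$(i)$, Lemma \ref{l:separation} and \eqref{e:size},
$$R(\infty)\le R(s_3)=\frac{x_2(s_3)}{D(s_3)}\le e^{CN}.$$

(b) Take $(s_1,s_2,s_3)=(s-\delta,s,s+\Lambda\delta)$ with $\Lambda=CN^{20}$. By Lemma \ref{l:polynomial}, we can choose $C$ so that $x_1\ge6D$ on $[s_3,\infty)$. There we also have $x_1\ge e^{-16N}\sqrt\delta$ and $D\le6\sqrt\delta$. Since $D$ is monotone,
$$\int_{s_3}^\infty\frac{|D'|}{x_1}\,dt\le\int_0^6\frac{dp}{\max(p,e^{-16N})}\le CN.$$
Lemma \ref{l:ratio}$(ii)$ gives $R(\infty)\ge e^{-CN}$. This implies (b), because $\Lambda\le2^{\sqrt L}$ when $L$ is a large enough universal multiple of $N$.

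(c) Suppose that $R(\infty)=1$. We must show that $s_2-s_1$ and $s_3-s_2$ agree up to a factor $e^{CN}$. First, $R(s_3)\ge1$ means that $x_1(s_3)\le2x_2(s_3)$. So by \eqref{e:size},
$$e^{-16N}\sqrt{s_2-s_1}\le12\sqrt{s_3-s_2}.$$
Next, suppose that $e^{-16N}\sqrt{s_3-s_2}\ge60\sqrt{s_2-s_1}$. Then $x_1\ge10D(s_2)$ on $[s_3,\infty)$ by \eqref{e:size}. Lemma \ref{l:ratio}$(ii)$ now gives $R(\infty)\ge2e^{-6/10}>1$, a contradiction.
\end{proof}

%-----------------------------------------------------------------
\section{Dilatation of $\g$}\label{s:dilatation}

The upper bounds in Theorems \ref{t:main} and \ref{t:cap} are both consequences of the next theorem, as we explain at the end of the section.

\begin{theorem}\label{t:extension}
If $h_1$ is $L_1$-admissible and $h_2$ is $L_2$-admissible, then $h_2\circ h_1^{-1}$ extends to a quasiconformal self-map of $\HH$ with dilatation at most
$$CL_1L_2(L_1+L_2).$$
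\end{theorem}

\begin{proof}
Consider first an $L$-admissible $h$ and any foliation $(\mathcal A,\mu,\rho)$ of $\HH$. If a crosscut has endpoints $h(s)<h(t)$, we call $s$ and $t$ its {\it times}, and we define its {\it rank} $n\in\mathbb Z$ by
$$2\cdot2^n\le t-s<4\cdot2^n.$$
For a dyadic interval $I$ of length $2^n$, let
\begin{align*}
a(I)&=\mu\{\text{crosscuts of rank $n$ with $s\in I$}\},\\
b(I)&=\mu\{\text{crosscuts of rank at least $n$ with $s\in I$ or $t\in I$}\}.
\end{align*}
We claim that these sequences, indexed by all dyadic intervals, satisfy
\begin{equation}\label{e:claim}
\|a\|\le C\sqrt L\,\|\rho\|\qquad\text{and}\qquad\|b\|\le CL\,\|\rho\|.
\end{equation}

Assume this for the moment. By (c), $\varphi=h_2\circ h_1^{-1}$ is quasisymmetric. Take the two foliations given by Lemma \ref{l:crossing}, and form $a_j$ and $b_j$ from $h_j$ and $\mathcal A_j$. In a linked pair, let $s<t$ be the times of a member of smaller or equal rank $n$, and let $I\ni s$ have length $2^n$. The other member has a time in $[s,t]$, and hence in one of the translates $I+k|I|$ with $0\le k\le4$. Therefore
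\begin{align*}
1&\le\sum_I\sum_{k=0}^4\big[a_1(I)\,b_2(I+k|I|)+a_2(I)\,b_1(I+k|I|)\big]\\
&\le5\big(\|a_1\|\,\|b_2\|+\|a_2\|\,\|b_1\|\big)
\le C\,\frac{\sqrt{L_1}\,L_2+\sqrt{L_2}\,L_1}{\sqrt{K(\varphi)}}.
\end{align*}
This is the required bound for $K(\varphi)$. The two halves of \eqref{e:claim} are Lemmas \ref{l:a} and \ref{l:b} below.
\end{proof}

\begin{lemma}\label{l:a}
If $h$ is $L$-admissible, then $\|a\|^2\le CL\|\rho\|^2$.
\end{lemma}

\begin{proof}
Let $I=[r,r+\delta)$, and let $\mathcal F(I)$ be the family counted by $a(I)$. Put
$$p=h(r+2\delta),\qquad d=p-h(r+\delta),\qquad\ell=3e^{3L}d.$$
The later time of a member of $\mathcal F(I)$ lies in $[r+2\delta,r+5\delta]$. So by (a), each member joins $(-\infty,p-d]$ to $[p,p+\ell]$.

Let $\chi(z)=1/\max(d,|z-p|)$ for $|z-p|\le2\ell$, and let $\chi=0$ elsewhere. Then $\|\chi\|^2\le CL$. A member of $\mathcal F(I)$ that leaves this disk has $\chi$-length at least $1/2$. A member that stays inside has $\chi$-length at least $1$, because its diameter is at least $d$ and at least its greatest distance from $p$. By \eqref{e:coarea} and the Cauchy--Schwarz inequality,
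$$a(I)^2\le CL\int_{\bigcup\mathcal F(I)}\rho^2\,dA.$$
The sets $\bigcup\mathcal F(I)$ are disjoint, so summing over $I$ proves the lemma.
\end{proof}

\begin{lemma}\label{l:b}
If $h$ is $L$-admissible, then $\|b\|^2\le CL^2\|\rho\|^2$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\sqrt L\rfloor$ and $\Lambda=2^{\sqrt L}$. For $|I|=2^n$, write
$$b(I)=b^0(I)+\cdots+b^m(I)+b^\infty(I),$$
where $b^j$ counts the crosscuts of rank $n+j$, and $b^\infty$ counts those of rank greater than $n+m$.

If $I'$ is a dyadic interval of length $2^{n+j}$, then
$$\sum_{I\subset I',\ |I|=2^n}b^j(I)\le\sum_{k=0}^4a(I'-k|I'|).$$
Hence $\|b^j\|\le5\|a\|$, and Lemma \ref{l:a} gives $\|b^0\|+\cdots+\|b^m\|\le CL\|\rho\|$.

To estimate $b^\infty$, we use dyadic intervals $J$ in the image of $h$. Let $w(J)$ be the measure of the crosscuts with one endpoint in $J$ and the other outside $3J$. Each of these has length at least $|J|$ in the rectangle $3J\times(0,|J|]$. So by \eqref{e:coarea},
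$$w(J)^2\le\Big(\frac1{|J|}\int_{3J\times(0,|J|]}\rho\,dA\Big)^2\le C\int_{J\times(|J|/2,|J|]}(\rho^*)^2\,dA.$$
The rectangles on the right are disjoint, and therefore
\begin{equation}\label{e:w}
\|w\|\le C\|\rho\|.
\end{equation}

Given $I=[r,r+\delta)$, let $p_0<p_1<p_2<p_3$ be the images under $h$ of
$$r-\delta,\qquad r,\qquad r+\delta,\qquad r+\delta+\Lambda\delta.$$
The times of a crosscut counted by $b^\infty(I)$ differ by at least $2\Lambda\delta$. So it has one endpoint in $h(I)=[p_1,p_2)$ and the other outside $[p_0,p_3]$. For $p\in h(I)$, set
$$d(p)=\min(p-p_0,\ p_3-p,\ p_2-p_1),$$
and let $J(p)$ be the dyadic interval $J\ni p$ with $2|J|\le d(p)<4|J|$. Let $\mathcal J(I)$ be the set of all these intervals. Since $3J(p)\subset[p_0,p_3]$,
\begin{equation}\label{e:cover}
b^\infty(I)\le\sum_{J\in\mathcal J(I)}w(J).
\end{equation}

{\it Each $\mathcal J(I)$ has at most $CL$ elements.} By (a) and (b),
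$$e^{-L}(p_2-p_1)\le d(p)\le p_2-p_1,$$
so at most $CL$ lengths occur. Also, $p$ lies within $4|J(p)|$ of $p_1$ or $p_2$, so each length occurs a bounded number of times.

{\it Each $J$ belongs to at most $CL$ of the sets $\mathcal J(I)$.} Suppose that $J=J(p)\in\mathcal J(I)$. Then $h(I)$ meets $J$ and has length at least $2|J|$, which leaves at most two choices of $I$ of any given length. Since $d(p)<4|J|$, one of the intervals $[p_0,p_1]$, $[p_1,p_2]$, $[p_2,p_3]$ lies in $9J$. Hence $|I|\le|h^{-1}(9J)|$. On the other hand, $h(I)$ contains a subinterval of $9J$ of length $|J|$, so (c) gives $|I|\ge e^{-CL}|h^{-1}(9J)|$. Thus $|I|$ takes at most $CL$ values.

These two counts, together with \eqref{e:cover} and the Cauchy--Schwarz inequality, give $\|b^\infty\|^2\le CL^2\|w\|^2$. Now apply \eqref{e:w}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:main}]
By Proposition \ref{p:summary} and Theorem \ref{t:extension}, the map $h_+\circ h_-^{-1}$ has an extension to $\HH$ with dilatation $K\le CN^3$. Follow it by complex conjugation and transfer it by $\Phi$. This gives an orientation-reversing $K$-quasiconformal map $\Omega_-\to\Omega_+$ that fixes each point of $\g$.

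By Lemma \ref{l:split}, there are orientation-preserving $\sqrt K$-quasiconformal maps of $\Omega_-$ onto the upper halfplane and of $\Omega_+$ onto the lower halfplane that agree on $\g$. After a real M\"obius transformation, they send $0$ to $0$, $\infty$ to $\infty$, and $\g$ to the positive axis. Together they form a homeomorphism $G:\HH\to\mathbb C\setminus(-\infty,0]$. The map $F(z)=G^{-1}(-z^2)$ is $\sqrt K$-quasiconformal off the imaginary axis, and hence in $\HH$. After we precompose with a dilation, it sends $[0,i]$ onto $\g[0,T]$. So $K(\g)\le CN^{3/2}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:cap}]
Apply Theorem \ref{t:extension} with $h_1$ the identity and $h_2=h_\pm$. We obtain $CN^2$-quasiconformal extensions $H_-$ of $h_-$ to the upper halfplane and $H_+$ of $h_+$ to the lower halfplane. Define
$$F(z)=\Phi^{-1}\big(H_\pm(-z^2/4)\big)\qquad\text{for }z\in\HH,\ \pm\operatorname{Re}z>0.$$
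Both formulas have limit $\g(t)$ at $z=2i\sqrt t$. So $F$ extends to a $CN^2$-quasiconformal self-map of $\HH$, and $\Kc(\g)\le CN^2$.
\end{proof}

%-----------------------------------------------------------------
\section{Curves of bounded turning}\label{s:turning}

We now prove the first statement of Theorem \ref{t:ahlfors}. The argument is that of Section \ref{s:dilatation}, with dyadic squares in place of intervals of time. Let $\G$ have $M$-bounded turning. Let $\mathcal Q$ be the set of dyadic squares that meet $\G$ and have side at most $\diam\G$. We first need the porosity of $\G$, with the right dependence on $M$.

\begin{lemma}\label{l:holes}
For each $Q\in\mathcal Q$ of side $\ell$, there is a disk $B_Q\subset3Q$ of radius $\ell/(24M)$, and these disks can be chosen so that no point lies in more than $C$ of them.
\end{lemma}

\begin{proof}
Let $r=\ell/4$. Choose $z\in Q\cap\G$ and $z'\in\G$ with $|z-z'|\ge2r$. Let $S$ be the circle of radius $r$ about $z$, and let $\delta$ be the greatest distance from a point of $S$ to $\G$. Both arcs of $\G$ from $z$ to $z'$ meet $S$, and their closed $\delta$-neighborhoods cover $S$. Since $S$ is connected, some point of $S$ is within $\delta$ of a point $p$ on one arc and of a point $p'$ on the other. Any arc of $\G$ from $p$ to $p'$ contains $z$ or $z'$, so it has diameter at least $r-\delta$. Thus $r-\delta\le2M\delta$, and $\delta\ge\ell/(12M)$.

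It follows that some point within $r$ of $z$ is at distance exactly $\ell/(12M)$ from $\G$. We center $B_Q$ there. The distance from any point of $B_Q$ to $\G$ determines $\ell$ up to a factor $3$, and the squares $3Q$ of a given size have bounded overlap.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:ahlfors}]
Let $\Omega_1$ and $\Omega_2$ be the two sides of $\G$, and let $\varphi$ be the identity map of $\G$. By \cite{A63}, $\varphi$ has an orientation-reversing quasiconformal extension $\Omega_1\to\Omega_2$. Lemma \ref{l:split} shows, as in the proof of Theorem \ref{t:main}, that $\G$ is the image of a circle under a $\sqrt{K(\varphi)}$-quasiconformal map. So it suffices to prove that $K(\varphi)\le CM^4$.

The endpoints of a crosscut divide $\G$ into two arcs. Say that the crosscut has rank $n$ if the smaller of their diameters lies in $[2^n,2^{n+1})$. Its endpoints are then at least $2^n/M$ apart. Given a foliation of either side, and $Q\in\mathcal Q$ of side $2^n$, let $b(Q)$ be the measure of the crosscuts of rank at least $n$ with an endpoint in $5Q$. We claim that
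\begin{equation}\label{e:bQ}
\|b\|\le CM\|\rho\|.
\end{equation}

For $1\le2^j\le M$, let $b^j(Q)$ be the part of $b(Q)$ that comes from rank $n+j$, and let $b^\infty(Q)$ be the rest. Let $E_k$ be the union of the crosscuts of rank $k$. A crosscut counted by $b^j(Q)$ has length at least $2^{n+j}/M$ in $7Q$. So by \eqref{e:coarea},
$$b^j(Q)^2\le\Big(\frac{M}{2^{n+j}}\int_{7Q\cap E_{n+j}}\rho\,dA\Big)^2\le\frac{49M^2}{4^j}\int_{7Q\cap E_{n+j}}\rho^2\,dA.$$
Since the sets $E_k$ are disjoint, $\|b^j\|\le CM2^{-j}\|\rho\|$. A crosscut counted by $b^\infty(Q)$ has length at least $2^n$ in $7Q$, so
$$b^\infty(Q)^2\le\Big(2^{-n}\int_{7Q}\rho\,dA\Big)^2\le CM^2\int_{B_Q}(\rho^*)^2\,dA.$$
By Lemma \ref{l:holes}, $\|b^\infty\|\le CM\|\rho\|$. This proves \eqref{e:bQ}.

Now take the foliations of Lemma \ref{l:crossing}. Given a linked pair, choose a member of smaller or equal rank $n$, and a square $Q\in\mathcal Q$ of side $2^n$ that contains one of its endpoints. Its smaller arc lies in $5Q$ and contains an endpoint of the other member. Therefore
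$$1\le\sum_{Q\in\mathcal Q}b_1(Q)\,b_2(Q)\le CM^2\|\rho_1\|\,\|\rho_2\|\le\frac{CM^2}{\sqrt{K(\varphi)}}.\qedhere$$
\end{proof}

%-----------------------------------------------------------------
\section{Examples}\label{s:examples}

We finish with the lower bounds. Each example contains two arcs for which the family of connecting curves has large modulus on one side of the curve and small modulus on the other. For a segment or a circle the two moduli are equal by symmetry, so for a $K$-quasiconformal image their ratio is at most $K^2$.

\subsection{Example 1: $K(\g)\ge cN^{3/2}$ and $\Kc(\g)\ge cN^2$}

Dilatations are at least $1$, so we may assume that $N$ is large. The example is assembled from pieces of the following kind.

\begin{lemma}\label{l:chase}
Suppose that $\lam(r)=\lam(t)-\sigma\sqrt{t-r}$ on $[t',t]$. If $s\le t'$ and $x(s,t')\le2\sqrt{t-t'}$, then
$$\int_{t'}^t\frac{dr}{x(s,r)^2}\ge\frac{N}{24}\qquad\text{and}\qquad x(s,t)\le5e^{-N/3}\sqrt{t-t'}.$$
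\end{lemma}

\begin{proof}
For $\tau<\tau'=\frac12\log(t-t')$ we have equality in \eqref{e:uv}, and so
$$-v'=\frac{(v-1)^2}{v}+\frac2{N^2}.$$
As $\tau$ decreases from $\tau'$ to $-\infty$, the function $v$ increases from at most $1$ to $\infty$. It lies in $[1,2]$ on an interval of length at least
$$\int_0^1\frac{dp}{p^2+2N^{-2}}\ge\frac N3.$$
Since $|dr|/x(s,r)^2=|d\tau|/(2v^2)$, the first inequality follows.

At the point where $v=2$, we have $\tau\le\tau'-N/3$ and $x(s,r)=4e^\tau$. Between this time $r$ and $t$ we have $v\ge2$, so by \eqref{e:ODE} the function $x(s,\cdot)+\lam$ grows by at most $e^\tau$. Since $\lam$ increases, $x(s,t)\le5e^\tau$.
\end{proof}

It is convenient to use the time interval $[-1,1]$ and not to normalize the initial value of $\lam$. Let $\e=e^{-N/30}$ and $t_j=32^{-j}$, and define
$$\lam(t)=\begin{cases}
\sigma\sqrt{-\e-t}&\text{for }-1\le t\le-\e,\\
0&\text{for }-\e\le t\le0,\\
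\displaystyle\sup_{j\ge0}\ \sigma\Big(\sqrt{t_j}-\sqrt{|t-t_j|}\Big)&\text{for }0\le t\le1.
\end{cases}$$
The H\"older-$1/2$ norm is at most $\sigma$ on $[-1,0]$ and on $[0,1]$. Since $\lam\ge0$ and $\lam(0)=0$, it is at most $\sigma$ on $[-1,1]$. On $[t_j/16,t_j]$ the supremum is attained by the $j$th term. Indeed, the terms of larger index are not positive there, and $\sqrt p-\sqrt{p-t}$ decreases in $p\ge t$.

Let $(s_1,s_2,s_3)=(-1,-\e,0)$, and write $y_j=y(s_j,\cdot)$. Let $m_+$ be the modulus of the curves in $\HH\setminus\g[-1,1]$ that join the right sides of $\g[-1,-\e]$ and $\g[0,1]$. Define $m_-$ in the same way with the left sides. By conformal invariance, $m_+$ is the modulus of the curves in $\HH$ that join $[0,x_3(1)]$ to $[x_2(1),x_1(1)]$. The same holds for $m_-$, with $y_j$ in place of $x_j$.

\smallskip
{\it The right side.} If $t_{j+1}\ge\e$, then \eqref{e:size} gives
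$$x_2(t_j/16)\le6\sqrt{3t_j/32}\le2\sqrt{15t_j/16}.$$
So Lemma \ref{l:chase} applies on $[t_j/16,t_j]$ with $s=s_2$. There are at least $cN$ such intervals, and they are disjoint. By \eqref{e:difference},
$$x_2(1)-x_3(1)\le2\sqrt\e\,\exp\Big(-\int_0^1\frac{2\,dr}{x_2(r)^2}\Big)\le e^{-cN^2}.$$
On the other hand, $x_3(1)$ and $x_1(1)-x_3(1)$ are at least $e^{-CN}$, by \eqref{e:size} and Lemma \ref{l:separation}. The semicircles about $x_3(1)$ with radii between $e^{-cN^2}$ and $e^{-CN}$ therefore join our two intervals. Hence
\begin{equation}\label{e:right}
m_+\ge cN^2.
\end{equation}

{\it The left side.} Apply Lemma \ref{l:chase} to $-\lam$ on $[-1,-\e]$, with $s=-1$. Since $y_1-y_2$ is decreasing,
$$y_1(1)-y_2(1)\le y_1(-\e)\le5e^{-N/3}.$$
For $0<r\le1$, we use $\lam\ge0$, together with \eqref{e:ODE} and \eqref{e:size} for $-\lam$, to get
$$y_3(r)=\lam(r)+\int_0^r\frac{2\,dp}{y_3(p)}\ge\frac23\sqrt r,\qquad y_2(r)\ge y_2(0)=2\sqrt\e.$$
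Since also $y_2\ge y_3$, it follows that
$$\int_0^1\frac{2\,dr}{y_2(r)y_3(r)}\le3+\frac92\log\frac1\e.$$
So $y_2(1)-y_3(1)\ge c\e^5=ce^{-N/6}$ by \eqref{e:difference}. Every curve counted by $m_-$ thus crosses a half-annulus about $y_2(1)$ whose radii have ratio at least $ce^{N/6}$. Hence
\begin{equation}\label{e:left}
m_-\le C/N.
\end{equation}

By \eqref{e:right} and \eqref{e:left}, $K(\g)^2\ge m_+/m_-\ge cN^3$. This completes the proof of Theorem \ref{t:main}.

For a constant driving function, the same arcs correspond to the intervals $[0,2]$ and $[2\sqrt{1+\e},2\sqrt2]$. The curves joining these have modulus at least $c\log(1/\e)\ge cN$. Comparing with \eqref{e:left} gives $\Kc(\g)\ge cN^2$, which completes the proof of Theorem \ref{t:cap}.

\subsection{Example 2: $M$-bounded turning and dilatation $cM^2$}

Start with the U-shaped polygon whose vertices are
$$(0,-1),\ (0,5),\ (1,5),\ (1,0),\ (2,0),\ (2,5),\ (3,5),\ (3,-1).$$
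The square $S_1=[0,1]\times[1,2]$ lies inside it, and $S_2=[1,2]\times[3,4]$ lies outside. The vertical sides of both squares are on the polygon. We replace these sides by interlocking combs.

Fix an integer $m\ge1$, and let $\delta=1/(4m)$. Cut each square into $4m$ horizontal rows of height $\delta$. In rows $1,5,9,\dots$, replace the left edge of the row by the other three sides of the rectangle of width $1-\delta$ that has this edge and lies in the row. In rows $3,7,11,\dots$, do the same from the right. The result is a Jordan curve $\G$ made of edges of the grid $\delta\mathbb Z^2$, with diameter less than $7$. Two points of $\G$ at distance less than $\delta$ lie on the same edge or on consecutive edges. So $\G$ has $M$-bounded turning with $M=7/\delta=28m$.

Label the four combs $A_1,A_2,A_3,A_4$ in their order along $\G$, starting upwards from $(0,-1)$. Then $A_1$ and $A_3$ lie in $S_1$, while $A_2$ and $A_4$ lie in $S_2$. In each square, each of the rows $2,4,\dots,4m-2$ contains a rectangle of width $1-2\delta$ and height $\delta$ whose vertical segments join the two combs. These segments have total modulus
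$$(2m-1)\,\frac{1-2\delta}{\delta}\ge m^2.$$
Thus the curves joining $A_1$ to $A_3$ inside $\G$ have modulus at least $m^2$, and so do the curves joining $A_2$ to $A_4$ outside $\G$. The latter separate $A_1$ from $A_3$, so the curves joining $A_1$ to $A_3$ outside $\G$ have modulus at most $m^{-2}$. If $\G$ is a $K$-quasiconformal image of a circle, it follows that $K^2\ge m^4$. That is, $K\ge(M/28)^2$, and Theorem \ref{t:ahlfors} is proved.

\end{document}
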